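\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title[The tt*-Toda equations without periodicity]{The solution space of the tt*-Toda equations\\ without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guest and Ho identified the Stokes data of the global solutions of the periodic tt$^*$-Toda equations with a convex subset of a Weyl alcove. We remove the periodicity and anti-symmetry conditions, and classify all global solutions of the doubly infinite system which satisfy the Weyl chamber inequalities at every radius. These are exactly the limits of rescaled periodic solutions. No growth condition in the lattice direction is assumed. Stationary solutions apart, the asymptotic data which occur are the sequences with $\gamma_{j+1}-\gamma_j\ge-2$ and $\sum_j(1+|\gamma_j+2j|)^{-3}<\infty$, and each belongs to a three-parameter family of solutions. The alcoves reappear as the periodic points of this convex set.
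\end{abstract}

\section{Introduction}\label{intro}

Among the tt$^*$ equations of Cecotti and Vafa \cite{CV}, the best understood are those of Toda type,
\begin{equation}\label{ost}
2(w_j)_{t\bar t}=-e^{2(w_{j+1}-w_j)}+e^{2(w_j-w_{j-1})},\qquad j\in\bZ,
\end{equation}
where the $w_j$ are real functions of $|t|$. It is customary to impose periodicity, $w_{j+N}=w_j$, and anti-symmetry, $w_j+w_{N-1-j}=0$. The global solutions, i.e.\ those which are smooth on $\bC^*$, are then classified by the numbers $\gamma_j=\lim_{t\to0}2w_j/\log|t|$. These fill out the polytope $\gamma_{j+1}-\gamma_j\ge-2$ (see \cite{GL}\cite{GIL}\cite{M}).

Guest and Ho explained this polytope in Theorem 5.6 and Proposition 5.7 of \cite{GH1}. They identified the Stokes data of the solutions which are smooth near zero, and also the space of global solutions, with the anti-symmetric part of a Weyl alcove of $SU_N$. The first statement was extended to all simple Lie algebras in \cite{GH2}. The space of all local solutions is studied in \cite{GH3}, which also reports a recent classification by Mochizuki of the global solutions for more general Lie algebras. All this work concerns finitely many unknown functions. For the infinite lattice, Widom \cite{Wi} constructed families of solutions from Fredholm determinants, but we know of no classification.

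In this article we drop both periodicity and anti-symmetry. We call a solution {\em dominant} if $2|t|\,dw/d|t|$ satisfies the above inequalities at every radius. Periodic global solutions are automatically dominant (Lemma \ref{lm:periodic}). In fact the dominant global solutions are precisely the limits of rescaled periodic ones (Corollary \ref{cor:closure}).

We classify these solutions completely. Leaving aside the elementary stationary solutions, we show that they correspond bijectively to an explicit set of axially symmetric harmonic functions on $\bR^3$, with poles on the axis at the points $\mu_j=j+\frac12\gamma_j$ (Theorem \ref{thm:main}). Nothing is assumed about the behaviour as $t\to0$, $t\to\infty$ or $j\to\pm\infty$. In particular (Corollary \ref{cor:convex}), the finite asymptotic data which occur form the convex set
\begin{equation}\label{Ainfty}
\fA_\infty=\Big\{\mu\in\bR^{\bZ}\ \Big|\ \mu_j\le\mu_{j+1},\ \ \sum_j(1+|\mu_j|)^{-3}<\infty\Big\}.
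\end{equation}
The $N$-periodic points of $\fA_\infty$, modulo translation, form the alcove of $SU_N$. For these the $\mu_j$ are logarithms of the eigenvalues of the Stokes data, and we recover the theorem of Guest and Ho (Corollary \ref{cor:alcove}). Two features of the periodic case do not survive. Each point of $\fA_\infty$ belongs to a three-parameter family of global solutions, and some asymptotic data which occur near zero do not occur for any dominant global solution.

Section \ref{toda} gives definitions and states some a priori properties of dominant solutions, whose proof is postponed to section \ref{app}. In section \ref{nahm} we construct the harmonic function, and in section \ref{green} we study an associated Green's function. The classification is proved in section \ref{solutions} and illustrated in section \ref{examples}.

Readers who know the theory of monopoles will recognize our construction as a Nahm transform. It is classical that Toda equations are a reduction of Nahm's equations, and the algebraic identities in sections \ref{nahm} and \ref{green} come from \cite{CFTG}\cite{CG}. Finitely many Dirac monopoles are treated in \cite{BCQ}, and periodic monopoles in \cite{CK}; for the relation of the latter to tt$^*$ geometry see \cite{CGV}. Axially symmetric harmonic functions linearize the continuum limit of our equations \cite{Wa} (cf.\ \cite{Ha}). The new point is that dominance gives the Dirac operator a Perron--Frobenius property. This determines its kernel without any boundary conditions, and produces a {\em positive} harmonic function on $\bR^5$, from which the exponent $3$ in (\ref{Ainfty}) arises. The form of the answer was suggested by Schoenberg's classification of P\'olya frequency functions \cite{Sch}, which we do not use.

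There are also global solutions which are not dominant (section \ref{examples}). We do not classify those.

\section{The tt$^*$-Toda equations}\label{toda}

Let $s=\log|t|$, let a prime denote $d/ds$, and put
\[
p_j=j+w_j',\quad a_j=2|t|e^{w_{j+1}-w_j},\quad b_j=\tfrac12a_j^2,\quad k_j=p_{j+1}-p_j.
\]
Then (\ref{ost}) becomes
\begin{equation}\label{flaschka}
p_j'=b_{j-1}-b_j,\qquad a_j'=k_ja_j.
\end{equation}
Solutions $(a,p)$ with all $a_j>0$ correspond to solutions $w$ modulo a common additive constant. From (\ref{flaschka}) we have
\begin{equation}\label{keq}
k_j'=2b_j-b_{j+1}-b_{j-1},\qquad k_j''=4b_jk_j-2b_{j+1}k_{j+1}-2b_{j-1}k_{j-1}.
\end{equation}
By Kato's inequality, the functions $k_j^-=\max(-k_j,0)$ satisfy the second relation with $\ge$ in place of $=$. Hence $\sum_jk_j^-$ is convex if the sum is taken over a period, or over $0<j<m$ when $b_0=b_m=0$.

\begin{df}
A solution is {\em dominant} if $k_j(s)\ge0$ for all $j,s$, and {\em stationary} if $a_j$ and $p_j$ depend on neither $j$ nor $s$. We denote by $\cS_\infty$ the set of non-stationary dominant solutions on $\bZ\times\bR$ with all $a_j>0$.
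\end{df}

The following result will be proved in section \ref{app}.

\begin{thm}\label{thm:apriori}
Every element of $\cS_\infty$ has the following properties.

(i) $k_j(s)>0$ for all $j,s$.

(ii) $\sum_{j>0}1/a_j(s)=\sum_{j<0}1/a_j(s)=\infty$ for every $s$.

(iii) The set of $(j,s)$ for which $(p_j,a_j)$ or $(p_j,a_{j-1})$ lies in a given compact subset of $\bR\times(0,\infty)$ is bounded. For each $R$ there is an $S$ such that $a_j(s)\ge1$ whenever $s\ge S$ and $|p_j(s)|\le R$.

(iv) The limits $\mu_j=\lim_{s\to-\infty}p_j(s)$ exist in $[-\infty,\infty]$, and $\mu_j\to\pm\infty$ as $j\to\pm\infty$.
\end{thm}

Thus $\gamma_j=2(\mu_j-j)$ always exists, though it may be infinite.

Next we describe the objects which will replace the Stokes data. We use cylindrical coordinates $(\rho,\theta,\eta)$ on $\bR^3$, and write $\la\mu\ra=(1+\mu^2)^{1/2}$ and $r_j=(\rho^2+(\eta-\mu_j)^2)^{1/2}$. Terms with infinite $\mu_j$ are omitted from all sums.

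\begin{df}\label{def:potential}
Let $(\mu_j)_{j\in\bZ}$ be a nondecreasing sequence in $[-\infty,\infty]$ such that $\mu_j\to\pm\infty$ as $j\to\pm\infty$ and $\sum\la\mu_j\ra^{-3}<\infty$. Let $c_0,c_1\in\bR$ and $c_2\ge0$. The {\em potential} with these data is the pair $(\phi,\nu)$ given by
\begin{equation}\label{phi}
\phi=c_0+c_1\eta+c_2(\tfrac12\rho^2-\eta^2)-\frac12\sum_j\Big(\frac1{r_j}-\frac1{\la\mu_j\ra}-\frac{\mu_j\eta}{\la\mu_j\ra^3}\Big),
\end{equation}
\begin{equation}\label{CR}
\nu_\eta=\rho\phi_\rho,\qquad\nu_\rho=-\rho\phi_\eta,
\end{equation}
and $\nu=j$ on each nonempty {\em gap} $\{\rho=0,\ \mu_j<\eta<\mu_{j+1}\}$.

We denote by $\cP$ the space of potentials, with the topology of locally uniform convergence on $\rho>0$. We denote by $\cP^*$ the subset where $\sup\phi=\sup\nu=\infty$ and $\inf\nu=-\infty$.
\end{df}

The terms of the series are $O(\la\mu_j\ra^{-3})$ on bounded sets, so $\phi$ is harmonic away from its poles. The normalization of $\nu$ is consistent, because $-1/(2r_j)$ and $(\eta-\mu_j)/(2r_j)$ satisfy (\ref{CR}) and the latter jumps by $1$ along the axis. A potential determines its data $\mu,c_0,c_1,c_2$.

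We shall approximate global solutions by the following classical solutions of the open Toda lattice.

\begin{lm}\label{lm:finite}
Let $\mu_1\le\dots\le\mu_m$ and $T$ be real numbers, and let $\tau(s+T)$ be the convolution of the $m$ functions $e^{2\mu_js}1_{s<0}$. There is a dominant solution of (\ref{flaschka}) for $1\le j\le m$, $s<T$, with $a_0=a_m=0$ and $2p_1=\tau'/\tau$, such that $a_j>0$ and $\int^Ta_j\,ds=\infty$ for $0<j<m$. As $s\to-\infty$, each $a_j$ tends to $0$ and each $p_j$ has a finite limit.
\end{lm}

\begin{proof}
For $s<T$ the function $\tau$ solves $\prod_j(d/ds-2\mu_j)\tau=0$, and it vanishes to order $m-1$ at $T$. Put $\tau_0=1$ and $\tau_j=(-1)^{j(j-1)/2}\det(\tau^{(i+l)})_{0\le i,l<j}$, so that $\tau_{m+1}=0$.

If $\tau_j(s)=0$ with $j\le m$ and $s<T$, then a nonzero combination of $\tau,\dots,\tau^{(j-1)}$ has $j$ zeros at $s$ and $m-j$ zeros at $T$. This is impossible, since by Rolle's theorem a nonzero solution of the above equation has at most $m-1$ real zeros. Jacobi's identity $-(\log\tau_j)''=\tau_{j+1}\tau_{j-1}/\tau_j^2$ shows inductively that $\tau_j$ is asymptotic at $T$ to a positive multiple of $(T-s)^{j(m-j)}$. It also shows that
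\[
p_j=\tfrac12(\log(\tau_j/\tau_{j-1}))',\qquad a_j^2=-(\log\tau_j)''
\]
define a solution. Near $T$ we have $a_j^2\sim j(m-j)/(T-s)^2$ and $k_j\sim1/(T-s)$.

Each $\tau_j$ is a combination of terms $s^le^{cs}$ with $c$ real. This gives the assertions at $-\infty$, and $a_j\to0$ forces $k_j(-\infty)\ge0$. The convex function $\sum k_j^-$ therefore tends to $0$ at both ends, so it vanishes.
\end{proof}

We call these solutions, and their translates in $j$, {\em finite chains}. A {\em chain} is either a finite chain or an element of $\cS_\infty$. We write its domain as $I\times(-\infty,T)$, where $I\subseteq\bZ$ and $T\le\infty$.

\section{Nahm analysis}\label{nahm}

\subsection{The Dirac operator}

Fix a chain. Let $\cH=L^2(I\times(-\infty,T))$, with inner product conjugate-linear in the first variable. Put $(P\psi)_j=p_j\psi_j$ and $(A\psi)_j=a_j\psi_{j+1}$. For $X\in\bR^4$ write $\zeta=X_1+\ii X_2=\rho e^{\ii\theta}$ and $\eta=X_3$. On pairs $\chi=(f,g)$ we consider
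\[
D=D_X=\frac d{ds}+\ii X_0-H,\qquad
H=\begin{pmatrix}P-\eta&A^*-\bar\zeta\\A-\zeta&\eta-P\end{pmatrix}.
\]
Let $\sigma_0=\ii$ and let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Then $D=\sum\sigma_\alpha L_\alpha$, where the $L_\alpha$ are symmetric operators on test functions in $\cH$, and $L_\alpha-X_\alpha$ is independent of $X$. Equations (\ref{flaschka}) say that $A'=[A,P]$ and $2P'=[A^*,A]$. On test functions they give
\begin{equation}\label{weitz}
DD^*=\Delta,\qquad D^*D=\Delta+2H',\qquad\text{where }\Delta=\textstyle\sum L_\alpha^2.
\end{equation}
The quadratic form of $\Delta$ is
\[
Q(\psi)=\|\psi'+\ii X_0\psi\|^2+\|(P-\eta)\psi\|^2+\tfrac12\|(A-\zeta)\psi\|^2+\tfrac12\|(A^*-\bar\zeta)\psi\|^2.
\]
Since $|a_j\psi_{j+1}-\zeta\psi_j|^2+|a_j\psi_j-\bar\zeta\psi_{j+1}|^2\ge(a_j-\rho)^2(|\psi_j|^2+|\psi_{j+1}|^2)$, we have
\begin{equation}\label{lower}
\begin{gathered}
Q(\psi)\ge\sum_j\int\big(|\psi_j'+\ii X_0\psi_j|^2+v_j|\psi_j|^2\big)\,ds,\\
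v_j=(p_j-\eta)^2+\tfrac12(a_j-\rho)^2+\tfrac12(a_{j-1}-\rho)^2.
\end{gathered}
\end{equation}

Let $\Omega$ be the complement in $\bR^4$ of the lines $\{\zeta=0,\ \eta=p_j(-\infty)\}$. It is open and connected. For $X\in\Omega$, Theorem \ref{thm:apriori} (iii), (iv) or Lemma \ref{lm:finite} shows that the $v_j$ have a common positive lower bound outside a bounded interval of $s$. By (\ref{lower}), it follows that $Q(\psi)\ge c\|\psi\|^2$ for some $c>0$.

Let $\cV\subset\cH$ be the completion of the test functions with respect to $Q$; it does not depend on $X\in\Omega$. Each $L_\alpha$ is bounded from $\cV$ to $\cH$ and from $\cH$ to $\cV^*$, and $G=\Delta^{-1}:\cV^*\to\cV$ depends smoothly on $X$. We give $D^*$ the domain $\cV^2$, so that its adjoint $D$ has the maximal domain. The operator
\[
\Pi_X=1-D^*GD
\]
is the orthogonal projection onto the space of $L^2$ solutions of $D_X\chi=0$. It is smooth in $X$, so its rank is constant on $\Omega$.

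\subsection{The kernel}

When $X_0=\zeta=0$, the equation $D\chi=0$ splits into the systems
\begin{equation}\label{pair}
f_{j+1}'=(p_{j+1}-\eta)f_{j+1}+a_jg_j,\qquad g_j'=(\eta-p_j)g_j+a_jf_{j+1}.
\end{equation}

\begin{lm}\label{lm:axis}
Let $j,j+1\in I$. A nonzero real $L^2$ solution of (\ref{pair}) satisfies
\begin{equation}\label{product}
f_{j+1}g_j/a_j=-\int_s^T(f_{j+1}^2+g_j^2)<0,
\end{equation}
and can exist only if $p_j(-\infty)\le\eta\le p_{j+1}(-\infty)$.
\end{lm}

\begin{proof}
The derivative of $f_{j+1}g_j/a_j$ is $f_{j+1}^2+g_j^2$. Its limit at $T$ is zero, because $f_{j+1}g_j$ is integrable and $a_j$ is not. This gives (\ref{product}). Hence $g_j'/g_j<\eta-p_j$ and $f_{j+1}'/f_{j+1}<p_{j+1}-\eta$. Square integrability at $-\infty$ now gives the last statement.
\end{proof}

\begin{pro}\label{pro:kernel}
The kernel of $D_X$ is one-dimensional for every $X\in\Omega$. For a chain in $\cS_\infty$, with $X_0=0$ and $\zeta=\rho>0$, it is spanned by a vector with $f_j(s)<0<g_j(s)$ for all $j,s$.
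\end{pro}

\begin{proof}
For a finite chain take $X_0=\zeta=0$ and $\eta$ very negative. By Lemma \ref{lm:axis}, only the uncoupled components $f_1$ and $g_m$ can be nonzero. The solution of $g_m'=(\eta-p_m)g_m$ is not in $L^2$, while $f_1=\tau^{1/2}e^{-\eta s}$ is. So the rank is one.

Now take a chain in $\cS_\infty$, with $X_0=0$ and $\zeta=\rho>0$. By Theorem \ref{thm:apriori} (ii) there are finitely supported sequences $0\le\vartheta^n_j\le1$, equal to $1$ for $|j|\le n$, with $a_j(2n)|\vartheta^n_{j+1}-\vartheta^n_j|\le1/n$. Let $\xi$ be a cutoff function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. As each $a_j$ is increasing, the commutator of $D$ with $\vartheta_j^n\xi(s/n)$ has norm $O(1/n)$. Thus the test functions are a core for $D$.

For real $\chi=(f,g)$ put $\chi^\flat=(-|f|,|g|)$. If $\chi$ is a test function, (\ref{weitz}) shows that the only terms of $\|D\chi\|^2$ which couple different components are the integrals of
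\[
-2\rho a_jf_jf_{j+1},\qquad-2\rho a_jg_jg_{j+1},\qquad4a_j'f_{j+1}g_j.
\]
Here $a_j'>0$ by Theorem \ref{thm:apriori} (i). Hence $\|D\chi^\flat\|\le\|D\chi\|$, and by approximation this holds for all real $\chi$ in the domain of $D$.

Suppose that the bottom of the spectrum of $D^*D$ is an eigenvalue, with real eigenvector $\chi$. Then $\chi^\flat$ is also an eigenvector. Each $u=|f_j|$ or $|g_j|$ therefore satisfies an equation $-u''+qu=h$, where $q$ is continuous and $h$ is a combination, with positive coefficients, of the absolute values of the components coupled to $u$. If $u$ has a zero, then $u\equiv0$ by Gronwall's inequality, so $h\equiv0$. Continuing in this way we obtain $\chi=0$. Thus no component of a real eigenvector has a zero. It follows that the eigenvalue is simple and that $\chi=\pm\chi^\flat$.

It remains to find one $X$ for which the kernel is nonzero. Fix a real test function $\psi$ with $\la\psi,A\psi\ra>0$. For large $\rho$ we have $Q(\psi)<\rho^2\|\psi\|^2$. On the other hand, Theorem \ref{thm:apriori} (iii) gives $\liminf v_j(s)\ge\rho^2$ as $(j,s)\to\infty$. By (\ref{lower}) and Rellich's lemma, the essential spectrum of $\Delta$ lies in $[\rho^2,\infty)$. So the bottom of the spectrum of $\Delta$ is an eigenvalue, and it has multiplicity at least two for $DD^*=\Delta\oplus\Delta$. If $D$ were injective, $D^*D$ would be unitarily equivalent to $DD^*$, contradicting the simplicity just proved.
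\end{proof}

\subsection{The potential}

Let $J$ be the operator which multiplies $f_{j+1}$ and $g_j$ by $j$. A unit vector $\chi\in\ker D_X$ defines a probability measure $(|f_{j+1}|^2+|g_j|^2)\,ds$ on $\bZ\times\bR$, which we call its {\em law}.

\begin{df}
The {\em transform} of a chain is the pair of functions $\phi=\la\chi,s\chi\ra$, $\nu=\la\chi,J\chi\ra$.
\end{df}

Let us check that this makes sense. Conjugation by $E=e^{\ii(\theta J-X_0s)}$ carries $D_{(0,\zeta,\eta)}$ to $D_{(X_0,e^{\ii\theta}\zeta,\eta)}$. If $\chi$ is a smooth local unit section of the kernel, and $\Pi$ is the projection onto $E\chi$, then locally
\[
E\chi=\la E^{-1}\psi,\chi\ra\,\Pi\psi/\|\Pi\psi\|^2
\]
for a suitable test function $\psi$. Thus $E\chi$ is smooth in all variables. Hence $s\chi,J\chi\in\cH^2$, and $\phi,\nu$ are smooth functions on $\Omega$ which depend only on $\rho$ and $\eta$.

On $\Omega_+=\{\rho>0\}$ we use the section $\chi_X=E\chi_{(0,\rho,\eta)}$, where $\chi_{(0,\rho,\eta)}$ is real and smooth, with $f<0<g$ in the case of $\cS_\infty$. Then
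\[
\la\chi,d\chi\ra=\ii\cA,\qquad\cA=\nu\,d\theta-\phi\,dX_0.
\]
We write $\nabla=d-\ii\cA$ on $\cH^2$-valued functions. Differentiating $D\chi=0$ gives
\begin{equation}\label{nabla}
\nabla_\alpha\chi=(1-\Pi)\partial_\alpha\chi=-D^*G\sigma_\alpha\chi,\qquad
\la\nabla_\alpha\chi,\nabla_\beta\chi\ra=\la\chi,G\sigma_\alpha^*\sigma_\beta\chi\ra.
\end{equation}
At $\theta=0$ we have $\nabla_0\chi=-\ii(s-\phi)\chi$ and $\nabla_2\chi=\ii\rho^{-1}(J-\nu)\chi$. The variances of the law are therefore given by
\begin{equation}\label{variance}
\|(s-\phi)\chi\|^2=\rho^{-2}\|(J-\nu)\chi\|^2=\kappa,\qquad\text{where }\kappa=\la\chi,G\chi\ra.
\end{equation}

\begin{thm}\label{thm:transform}
(i) The transform of a finite chain is the potential with $\phi=T-\frac12\sum_{j\in I}1/r_j$, where $\mu_j=-\infty$ to the left of $I$ and $\mu_j=\infty$ to the right.

(ii) The transform of an element of $\cS_\infty$ is a potential, whose sequence $\mu$ is given by $\mu_j=p_j(-\infty)$.
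\end{thm}

\begin{proof}
We have $(d\cA)_{\alpha\beta}=2\,\mathrm{Im}\la\nabla_\alpha\chi,\nabla_\beta\chi\ra$. By (\ref{nabla}), at $X_0=\theta=0$ this reads
\[
\phi_\rho=\nu_\eta/\rho=-2\la\chi,G\sigma_1\chi\ra,\qquad\phi_\eta=-\nu_\rho/\rho=-2\la\chi,G\sigma_3\chi\ra.
\]
So (\ref{CR}) holds, and $\phi$ is harmonic on $\bR^3$ away from the points $p_j(-\infty)$ of the axis.

(i) Let $I=\{1,\dots,m\}$. On the axis, for $\eta$ very negative, we found that $\chi$ has the single component $f_1$, a multiple of $\tau^{1/2}e^{-\eta s}$. Thus $\nu=0$ and
\[
\phi=-\tfrac12\partial_\eta\log\int\tau e^{-2\eta s}ds=T-\tfrac12\sum(\mu_j-\eta)^{-1}
\]
there. An axially symmetric harmonic function is determined by its values on a segment of the axis, so (i) follows.

(ii) By Lemma \ref{lm:axis}, $\nu=j$ on the gap $(\mu_j,\mu_{j+1})$. At $X_0=\theta=0$ we have $Q(|\psi|)\le Q(\psi)$, so $G$ preserves positivity. By Proposition \ref{pro:kernel},
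\[
\phi_\rho=-4\la f,Gg\ra\ge0.
\]
The function $h=\phi_\rho/\rho$ satisfies $h_{\rho\rho}+3h_\rho/\rho+h_{\eta\eta}=0$, and is smooth in $(\rho^2,\eta)$ near the gaps. It is therefore a nonnegative harmonic function on the complement of a discrete subset of $\bR^5$. The Riesz decomposition and Liouville's theorem give
\[
h=c_2+\tfrac12\sum_x m_x\,(\rho^2+(\eta-x)^2)^{-3/2},\qquad c_2,m_x\ge0,
\]
where $x$ runs over the distinct finite values of the $\mu_j$.

Integrate $\nu_\eta=\rho^2h$ over a small interval around $x$ and let $\rho\to0$. We find that $m_x$ is the jump of $\nu$ at $x$, which is the number of $j$ with $\mu_j=x$. Hence $\sum\la\mu_j\ra^{-3}<\infty$. Finally, $\phi$ differs from the right hand side of (\ref{phi}) by a harmonic function of $\eta$ alone, which can be absorbed into $c_0+c_1\eta$.
\end{proof}

\section{Green's functions}\label{green}

We show next that the transform determines the inner products of the vectors $\chi_X$. Fix $Y\in\Omega_+$, and put $Z=X-Y$ and $K(X)=\la\chi_X,\chi_Y\ra$. On scalar functions we write $\nabla=d+\ii\cA$ and $\nabla^2=\sum\nabla_\alpha\nabla_\alpha$. The formula below is that of \cite{CFTG}.

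\begin{pro}\label{pro:green}
The function $\Gamma=K/|Z|^2$ is the unique solution of $\nabla^2\Gamma=-4\pi^2\delta_Y$ on $\Omega_+$ such that $|\Gamma|\le|Z|^{-2}$.
\end{pro}

\begin{proof}
We have $\partial_\alpha G=-2GL_\alpha G$ and $\sum\sigma_\alpha D^*\sigma_\alpha=-2D$. Together with (\ref{nabla}) these give
\[
\textstyle\sum\sigma_\alpha\nabla_\alpha(G\chi)=-2GDG\chi+2GDG\chi=0.
\]
Since $D_X\chi_Y=\sum Z_\beta\sigma_\beta\chi_Y$, we also have $\nabla_\alpha K=-\la\sigma_\alpha G\chi,\sum Z_\beta\sigma_\beta\chi_Y\ra$. It follows that
\[
\textstyle\sum Z_\alpha\nabla_\alpha K=-|Z|^2\la G\chi,\chi_Y\ra,\qquad\nabla^2K=-4\la G\chi,\chi_Y\ra.
\]
These two contributions to $\nabla^2\Gamma$ cancel, leaving $-4\pi^2K(Y)\delta_Y$. Clearly $K(Y)=1$ and $|K|\le1$.

The difference $u$ of two such solutions is smooth on $\Omega_+$, and $|u|$ is subharmonic by Kato's inequality. It is bounded and tends to zero at infinity. The plane $\rho=0$ is polar in $\bR^4$, so $u=0$ by the maximum principle.
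\end{proof}

\begin{lm}\label{lm:limit}
Suppose that the transforms of a sequence of chains converge to $(\phi,\nu)\in\cP$, and let $Y\in\Omega_+$.

(i) The numbers $\kappa_n(Y)$ of (\ref{variance}) are bounded.

(ii) If $(\phi,\nu)$ is the transform of a chain, then the laws of the $\chi^n_Y$ converge weakly to the law of $\chi_Y$.
\end{lm}

\begin{proof}
By harmonicity and (\ref{CR}), the forms $\cA_n$ converge with all derivatives on compact subsets of $\Omega_+$.

(i) We work in a fixed small ball around $Y$; all constants are independent of $n$. Let $\Xi=\exp(-\ii\int_Y^X\cA_n)$, the integral being taken along the segment. Then $\nabla\Xi=\ii B\,\Xi$, where
\[
B_\alpha=\sum_\beta\int_0^1\lambda Z_\beta\,(d\cA_n)_{\beta\alpha}(Y+\lambda Z)\,d\lambda.
\]
We have $B\cdot Z=0$, and both $B$ and $\mathrm{div}\,B$ are $O(|Z|)$. Hence $u=(K_n-\Xi)/|Z|^2$ satisfies $|\nabla^2u|\le C/|Z|$, and $|u|+C|Z|$ is subharmonic away from $Y$. For each $n$ the function $u$ is bounded near $Y$, because $\nabla K_n$ and $\nabla\Xi$ vanish at $Y$. On the boundary of the ball we have $|u|\le2|Z|^{-2}$. The maximum principle now gives $1-|K_n|\le C'|Z|^2$. In the $X_0$ direction $|K_n|=1-\frac12\kappa_nZ_0^2+o(Z_0^2)$, so $\kappa_n\le2C'$.

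(ii) By elliptic estimates, any subsequence of the $\Gamma_n$ has a further subsequence which converges locally uniformly away from $Y$. By dominated convergence it converges in $L^1_{\mathrm{loc}}$, so its limit is $\Gamma$, by Proposition \ref{pro:green}. Thus $K_n\to K$ pointwise. Restricting to the orbit of $Y$ under the operators $E$, we see that the characteristic functions of the laws converge.
\end{proof}

\section{Solutions of the tt$^*$-Toda equations}\label{solutions}

We can now give the classification. Its proof occupies the next three subsections.

\begin{thm}\label{thm:main}
The transform is a bijection $\cS_\infty\to\cP^*$. The solution corresponding to the data $(\mu,c_0,c_1,c_2)$ satisfies $2w_j/\log|t|\to2(\mu_j-j)$ as $t\to0$.
\end{thm}

If $\phi$ is bounded above, then $\sup\phi-\phi$ is a nonnegative superharmonic function on $\bR^3$, and the Riesz decomposition gives
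\begin{equation}\label{bounded}
\phi=T-\tfrac12\textstyle\sum_j1/r_j
\end{equation}
with a convergent sum. If all $\mu_j$ are finite, then $\nu$ is automatically unbounded in both directions. So the theorem has the following consequence.

\begin{cor}\label{cor:convex}
Let $\gamma\in\bR^{\bZ}$ and $\mu_j=j+\frac12\gamma_j$. There is a solution in $\cS_\infty$ with asymptotic data $\gamma$ if and only if $\mu\in\fA_\infty$. If $\sum\la\mu_j\ra^{-1}=\infty$, these solutions correspond bijectively to the points $(c_0,c_1,c_2)\in\bR^2\times[0,\infty)$. Otherwise they correspond to the points of this half-space which are not on the line $c_2=0$, $c_1=-\frac12\sum\mu_j\la\mu_j\ra^{-3}$.
\end{cor}

\subsection{Proof of Theorem \ref{thm:main}: injectivity}

Suppose that $(a,p)$ and $(\tilde a,\tilde p)$ in $\cS_\infty$ have the same transform. By Proposition \ref{pro:green}, $\la\chi_X,\chi_Y\ra=\la\tilde\chi_X,\tilde\chi_Y\ra$ on $\Omega_+$.

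Choose a nonempty gap $(\mu_j,\mu_{j+1})$. For $\eta$ in this gap, $\chi_{(0,\rho,\eta)}$ converges as $\rho\to0$ to a solution $\chi^\eta=(f^\eta,g^\eta)$ of (\ref{pair}). By (\ref{product}) we have $f^\eta<0<g^\eta$. Fourier inversion in $X_0$ gives
\[
\chi^\eta(s)\cdot\chi^{\xi}(s)=\tilde\chi^\eta(s)\cdot\tilde\chi^{\xi}(s)
\]
for all $s$ and all $\eta,\xi$ in the gap.

For $\eta<\xi$ the determinant $\delta=f^\eta g^\xi-g^\eta f^\xi$ satisfies
\[
(\delta/a_j)'=(\xi-\eta)(f^\eta g^\xi+g^\eta f^\xi)/a_j<0.
\]
As in Lemma \ref{lm:axis}, $\delta/a_j\to0$ as $s\to\infty$. Hence $\delta>0$, and likewise $\tilde\delta>0$. For fixed $s$, therefore, the vectors $\chi^\eta(s)\in\bR^2$ are pairwise independent, and a single rotation carries them to the vectors $\tilde\chi^\eta(s)$.

By (\ref{product}), $f^\eta g^\eta/a_j=\tilde f^\eta\tilde g^\eta/\tilde a_j$. A quadratic form on $\bR^2$ is determined by its values on three pairwise independent vectors. So the rotation carries the form $fg$ to a positive multiple of itself, and must be $\pm1$. From the signs of the components it is $1$. Thus $\tilde a_j=a_j$, and (\ref{pair}) gives $\tilde p_j=p_j$ and $\tilde p_{j+1}=p_{j+1}$. These three functions determine all the others, by (\ref{flaschka}).

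\subsection{Proof of Theorem \ref{thm:main}: the image lies in $\cP^*$}

\begin{lm}\label{lm:approx}
Every $(\phi,\nu)\in\cP$ is a limit of transforms of finite chains, with domains $I_n\times(-\infty,T_n)$. If $\phi$ is bounded above, we may take $T_n$ constant. If $\nu$ is bounded below (or above), we may take the $I_n$ uniformly bounded below (or above).
\end{lm}

\begin{proof}
We shall alter only distant $\mu_j$. Then $\nu_n-\nu$ vanishes on a long segment of the axis. By (\ref{CR}) it suffices that $\phi_n-\phi\to0$ on bounded subsets of $\bR^3$.

Replacing $\mu_j$ by $\pm\infty$ when $\pm\mu_j$ is large, we reduce the first statement to the case where $\phi=c_0+c_1\eta+c_2(\frac12\rho^2-\eta^2)-\frac12\sum1/r_j$, with a finite sum and new constants $c_0,c_1$. A pole at $\pm R$ contributes
\[
-\frac1{2R}\mp\frac{\eta}{2R^2}+\frac{\frac12\rho^2-\eta^2}{2R^3}+O(R^{-4}).
\]
We place $\lceil c_2R^3+(|c_1|\mp c_1)R^2\rceil+1$ poles at $\pm R$, absorb the constant terms into $T$, and let $R\to\infty$. By Theorem \ref{thm:transform} (i), this proves the first statement.

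If $\phi$ is bounded above we simply truncate (\ref{bounded}), adding one distant pole if the sum is empty.

Suppose that $\nu$ is bounded below. Its values on the gaps show that there is a largest $j_0$ with $\mu_{j_0}=-\infty$. Integrating $\nu_\eta=\rho^2(c_2+\frac12\sum r_j^{-3})$ from $\eta=-\infty$, we find that $c_2=0$ and
\[
\nu=\nu_-(\rho)+\sum_j\frac12\Big(1+\frac{\eta-\mu_j}{r_j}\Big).
\]
The function $\nu_-$ is a limit of translates of $\nu$, so it inherits the equation $\nu_{\rho\rho}-\nu_\rho/\rho+\nu_{\eta\eta}=0$. Thus $\nu_-=\alpha+\beta\rho^2$. Here $\beta\ge0$ because $\nu$ is bounded below, and letting $\rho\to0$ gives $\alpha=j_0$. A pole at $R$ contributes $\rho^2/(4R^2)+O(R^{-3})$ to the sum. So we truncate the sum and place $\lceil4\beta R^2\rceil+1$ poles at a distant point $R$. This gives chains with $\min I_n=j_0+1$ and $\nu_n\to\nu$ smoothly on $\rho>0$. By (\ref{CR}), $\phi_n\to\phi$ for suitable $T_n$. The case where $\nu$ is bounded above is symmetrical.
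\end{proof}

Suppose that the transform of an element of $\cS_\infty$ were not in $\cP^*$. By Lemmas \ref{lm:approx} and \ref{lm:limit} (ii), the law of $\chi_Y$ would be supported in a half-plane. This contradicts Proposition \ref{pro:kernel}.

\subsection{Proof of Theorem \ref{thm:main}: surjectivity}

In view of Lemma \ref{lm:approx} and Theorem \ref{thm:transform} (ii), the next result completes the proof.

\begin{pro}\label{pro:compact}
Suppose that the transforms of chains $(a^n,p^n)$ converge to $(\phi,\nu)\in\cP^*$. Then a subsequence converges, locally uniformly on $\bZ\times\bR$, to an element of $\cS_\infty$ with transform $(\phi,\nu)$.
\end{pro}

\begin{proof}
By an {\em anchor} we mean a bounded sequence of points $(l,s_n)$, with $l$ fixed, which for large $n$ lie in the respective domains and at which $p^n_l$ and $a^n_l$ remain bounded.

\noindent{\em Step 1. After passing to a subsequence, each half-plane $\{\pm j>R\}$, $\{\pm s>R\}$ contains an anchor.}

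By a diagonal argument it suffices to treat one half-plane. The function $\phi$ is unbounded below as well as above, since it has a pole or is a nonconstant harmonic polynomial. Also $\nu$ is analytic and nonconstant. So we can choose $X=(0,\rho,\eta)\in\Omega_+$ such that $(\nu,\phi)(X)$ lies in the half-plane, at distance more than $1$ from its edge, and $\nu(X)\notin\bZ$.

By Lemma \ref{lm:limit} (i), the laws of the $\chi^n_X$ have bounded second moments. A subsequence converges to a probability measure with mean $(\nu,\phi)(X)$. Hence there are an integer $j$ and a test function $\xi(s)\ge0$ such that the set $\Sigma=\{j,j+1\}\times\mathrm{supp}\,\xi$ lies in the half-plane, and $\hat\xi=\xi(s)1_{J=j}$ satisfies $\liminf\la\hat\xi\chi^n,\chi^n\ra>0$.

Put $h^n=G\sigma_2\chi^n$. By (\ref{nabla}) we have $D^*h^n=-\ii\rho^{-1}(J-\nu_n)\chi^n$, so
\[
\rho^{-1}|j-\nu_n|\,\la\hat\xi\chi^n,\chi^n\ra=|\la[D,\hat\xi]\chi^n,h^n\ra|.
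\]
The terms of $D$ which involve $A$, $A^*$ and $P$ commute with $\hat\xi$. The commutator is therefore bounded independently of $n$, and supported in $\Sigma$. It follows that $\|h^n\|_{L^2(\Sigma)}$ is bounded away from zero. But $Q(h^n)=\kappa_n$ is bounded. By (\ref{lower}), $v^n_l(s_n)$ is bounded for suitable $(l,s_n)\in\Sigma$. Along a subsequence this is an anchor.

\noindent{\em Step 2. Local bounds.}

By Step 1 the domains, which are products, exhaust $\bZ\times\bR$. We omit the index $n$. By (\ref{flaschka}) there are functions $U_j(s)$, unique up to a common constant, with
\begin{equation}\label{saddle}
U_j'=b_j,\qquad U_{j-1}-U_j=p_j.
\end{equation}
By dominance, $U$ is convex in $s$ and concave in $j$. At an anchor $(l,s_n)$ we therefore have
\begin{equation}\label{tangent}
U_l(s)\ge U_l(s_n)-C|s-s_n|,\qquad U_j(s_n)\le U_l(s_n)+C|j-l|.
\end{equation}
For a second anchor $(\tilde l,\tilde s_n)$ this gives $U_l(s_n)-C'\le U_l(\tilde s_n)\le U_{\tilde l}(\tilde s_n)+C'$, and the same holds with the anchors interchanged. So if $U$ is normalized to vanish at one anchor, it is bounded at each of them.

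Now (\ref{tangent}) bounds $U$ locally from below on the line $j=l$, and from above on the line $s=s_n$. Any compact set lies between two lines of each kind. By concavity and convexity, $U$ is bounded on compact sets, and hence so are $p_j$ and $b_j$. By (\ref{flaschka}), a subsequence converges to a solution with $a_j\ge0$ and $k_j\ge0$.

\noindent{\em Step 3. The limit.}

For $X\in\Omega_+$, the unit vectors $\chi^n_X$ solve linear equations with locally convergent coefficients. A subsequence converges locally uniformly to a solution $\chi$ of the limiting equation. By Lemma \ref{lm:limit} (i), $\|\chi\|=1$ and the law of $\chi$ has mean $(\nu,\phi)(X)$. It remains only to show that the limit belongs to $\cS_\infty$.

Each $a_j$ is positive or identically zero. If $a_j\equiv0$, then $k_j'=-b_{j+1}-b_{j-1}$. As $b_{j\pm1}$ are nondecreasing and $k_j\ge0$, this forces $a_{j\pm1}\equiv0$. So if the limit is not in $\cS_\infty$, all $a_j$ are equal to one constant and each $p_j$ is constant. Then $H$ is a self-adjoint operator independent of $s$. Taking the Fourier transform in $s$, we see that $D\chi=0$ has no nonzero $L^2$ solution, a contradiction.
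\end{proof}

\subsection{Conclusion: periodic solutions and the Weyl alcove}

\begin{lm}\label{lm:periodic}
Let $w$ be an $N$-periodic solution on $0<|t|<\epsilon$. As $s\to-\infty$, each $a_j$ tends to $0$ and the $p_j$ have finite limits $\mu_j\le\mu_{j+1}$. If $w$ is global, then it belongs to $\cS_\infty$.
\end{lm}

\begin{proof}
All sums are over a period. The geometric mean of the $b_j$ is $\bar b=2e^{2s}$. For $y=\log\sum b_j$ we have $\max b_j\ge e^y/N\ge\bar b\ge\min b_j$, and (\ref{keq}) gives
\[
y''\ge e^{-y}\sum b_j(\log b_j)''=2e^{-y}\sum(b_{j+1}-b_j)^2\ge2N^{-3}e^y-4\bar b.
\]
Thus $z=y+\bar b$ satisfies $z''\ge ce^z$ on a half-line $s<s_0$, for some $c>0$. Comparing $e^z$ with the exact solutions $2\lambda^2/(c\sin^2\lambda(s_0-s))$ and letting $\lambda\to0$, we obtain $b_j=O(s^{-2})$. So the $p_j$ converge, and $a_j\to0$ forces $k_j(-\infty)\ge0$.

Let $w$ be global. Subtracting a linear function of $s$, we may assume that $\sum w_j=0$. With $q=\frac12\sum w_j^2$ and $d_j=w_{j+1}-w_j$ we have
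\[
q''=\sum(w_j')^2+\bar b\sum(e^{2d_j}-1)d_j.
\]
The convex function $\sum k_j^-$ tends to $0$ at $-\infty$. If it is not zero, it tends to $\infty$ at $+\infty$, and then so do $q''$, $q'$ and $q$. Since $\max d_j\ge c'\sqrt q$, we obtain $q''\ge q^2$ for large $s$. This forces blow-up at a finite value of $s$, a contradiction. Hence $w$ is dominant. It is not stationary, as $\sum k_j=N$.
\end{proof}

Suppose that $\mu$ is real and nondecreasing, with $\mu_{j+N}=\mu_j+\ell$ for some $\ell>0$. By (\ref{phi}), the potentials with these poles for which $\phi$ has period $\ell$ in $\eta$ are exactly those with
\begin{equation}\label{periodic}
\phi=c-\frac12\sum_{j=1}^N\Big(\frac1{r_j}+\sum_{l\ne0}\Big(\frac1{r_{j+lN}}-\frac1{|l|\ell}\Big)\Big),\qquad c\in\bR.
\end{equation}
They lie in $\cP^*$, since $\sum\la\mu_j\ra^{-1}=\infty$. The shifted solution $(a_{j-N},p_{j-N}+\ell)$ has transform $(\phi(\rho,\eta-\ell),\nu(\rho,\eta-\ell)+N)$. By Theorem \ref{thm:main}, the potentials (\ref{periodic}) correspond precisely to the elements of $\cS_\infty$ with
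\begin{equation}\label{rescaled}
a_{j+N}=a_j,\qquad p_{j+N}=p_j+\ell.
\end{equation}
Changing $c$ translates the solution in $s$. When $\ell=N$ we have $(\log a_1\cdots a_N)'=N$, so exactly one translate satisfies $a_1\cdots a_N=(2e^s)^N$. This is the condition $w_{j+N}=w_j$. The symmetry $(a,p)(s)\mapsto\lambda\cdot(a,p)(\lambda s+s_0)$ reduces any solution of type (\ref{rescaled}) to this case, so we call such solutions {\em rescaled periodic}.

For an $N$-periodic solution with $\sum_{j=0}^{N-1}w_j=0$, we recall the Stokes data of \cite{GH1}. Let $x=|t|$, $w=\diag(w_0,\dots,w_{N-1})$, $\omega=e^{2\pi\ii/N}$ and $d=\diag(1,\omega,\dots,\omega^{N-1})$. Let $W$ be the cyclic matrix with entries $W_{j,j+1}=e^{w_{j+1}-w_j}$. The isomonodromic system
\[
\Psi_\lambda=(-\lambda^{-2}W-\lambda^{-1}xw_x+x^2W^T)\Psi
\]
has a canonical solution at $\lambda=0$, which satisfies $d^{-1}\Psi(\omega\lambda)=\Psi(\lambda)M$ with $M$ independent of $x$. The matrix $\tilde M^{(0)}$ of \cite{GH1} is a fixed scalar multiple of $M$. By the cyclic symmetry and Theorem 4.4 of \cite{GH1}, it lies in a Steinberg cross-section, so it is determined by its eigenvalues. Put
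\[
\fA_N=\Big\{\mu\in\fA_\infty\ \Big|\ \mu_{j+N}=\mu_j+N,\ \sum_{j=0}^{N-1}(\mu_j-j)=0\Big\}.
\]
This is a scaled and translated Weyl alcove of $SU_N$.

\begin{cor}\label{cor:alcove}
The $N$-periodic global solutions with $\sum w_j=0$ correspond bijectively to the points $\mu\in\fA_N$. So do the matrices $M$ of all such solutions which are smooth near zero, the eigenvalues of $M$ being $e^{-2\pi\ii\mu_j/N}$ for $0\le j<N$. Imposing anti-symmetry gives the subset $\mu_j+\mu_{N-1-j}=N-1$.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{lm:periodic} and the discussion above. A solution near zero has $\mu\in\fA_N$ and $xW\to0$, by the same lemma. On the circle $|\lambda|=1/x$ we have $\lambda\Psi_\lambda\Psi^{-1}\to\diag(j-\mu_j)$ as $x\to0$. Hence $M$ has the characteristic polynomial of $d^{-1}\diag(\omega^{j-\mu_j})$, as asserted. These eigenvalues determine the point of the alcove. The last statement follows by applying uniqueness to the symmetry $w_j\mapsto-w_{N-1-j}$.
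\end{proof}

Corollary \ref{cor:alcove} is the known periodic theory (\cite{GH1}\cite{M}), now obtained as a special case. In the other direction, the alcoves account for all of $\cS_\infty$:

\begin{cor}\label{cor:closure}
A global solution of (\ref{ost}) is dominant if and only if it is a locally uniform limit of rescaled periodic global solutions.
\end{cor}

\begin{proof}
Such limits are dominant by Lemma \ref{lm:periodic}. A stationary solution is the limit of $a_j=ae^{\ell s}$, $p_j=p+\ell j$ as $\ell\to0$. The transform of a finite chain is a limit of potentials (\ref{periodic}), suitably indexed, as $\ell\to\infty$. By Lemma \ref{lm:approx}, these potentials are dense in $\cP$. Now apply Proposition \ref{pro:compact} and the injectivity of the transform.
\end{proof}

\section{Examples}\label{examples}

\subsection{Bounded asymptotic data}
Every bounded sequence with $\gamma_{j+1}-\gamma_j\ge-2$ gives a point of $\fA_\infty$, and so a full half-space of global solutions. For $\gamma=0$ one of them is $w=0$. If we add $c_1\eta$ to its function $\phi$, then a unit shift in $\eta$ changes $\phi$ by the constant $c_1$. By Theorem \ref{thm:main} the corresponding solution is a travelling wave, $a_j(s)=a_0(s-c_1j)$, which still has $\gamma=0$.

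\subsection{Solutions near zero}
Every strictly increasing $\mu\in\bR^{\bZ}$ occurs for a dominant solution on $s\le0$. To see this, put $\delta_j=\frac14\min(\mu_{j+1}-\mu_j,\mu_j-\mu_{j-1})$. For continuous $p$ with $|p_j-\mu_j|\le\delta_j$, define
\[
b_j(s)=\epsilon_j\exp\Big(-2\int_s^0k_j\Big),\qquad\hat p_j(s)=\mu_j+\int_{-\infty}^s(b_{j-1}-b_j),
\]
where $\epsilon_j=(\mu_{j+1}-\mu_j)\min(\delta_j,\delta_{j+1})$. The map $p\mapsto\hat p$ preserves these bounds. For the topology of locally uniform convergence it is continuous with relatively compact image, so it has a fixed point by the Schauder--Tychonoff theorem.

In particular $\mu_j=\mathrm{sgn}(j)|j|^\alpha$ occurs near zero for all $\alpha>0$, but occurs for a dominant global solution if and only if $\alpha>\frac13$.

\subsection{A solution which is not dominant}
The functions $a_j=\sqrt{j^2+1}/\cosh s$ and $p_j=(\frac12-j)\tanh s$ solve (\ref{flaschka}), and $k_j=-\tanh s$ changes sign. Thus, without periodicity, dominance does not follow from global smoothness.

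\section{Proof of Theorem \ref{thm:apriori}}\label{app}

\noindent{\em Proof of (i).}
Suppose that $k_j$ has a zero. It is a double zero, and $k_j''\le4b_jk_j$ by (\ref{keq}), so $k_j\equiv0$ by Gronwall's inequality. Then (\ref{keq}) gives $k_{j\pm1}\equiv0$, and so on. Thus the $b_j$ are independent of $s$ and affine in $j$. Being positive they are all equal, so the solution is stationary, a contradiction.

\smallskip
\noindent{\em Proof of (ii).}
Fix $S$. We treat $j>0$; the other case is the same. If $b_j(S)\le1$ for infinitely many $j$ there is nothing to prove. Otherwise $b_j\ge1$ on $[S,S+1]$ for all $j\ge j_0$. Let $\xi=\sin^2\pi(s-S)$ and $y_j=\int\xi b_j$, all integrals being over $[S,S+1]$. By (\ref{keq}) and Jensen's inequality,
\[
y_{j+1}-2y_j+y_{j-1}=-\tfrac12\int\xi''\log b_j\le\pi^2\int\log b_j\le\pi^2\Big(\log y_j-\int\log\xi\Big).
\]
Summing twice, we see that $Y_j=\max_{j_0\le l\le j}y_l$ satisfies $Y_j\le Cj^2\log(2+Y_j)$. Hence $b_j(S)\le2y_j=O(j^2\log j)$, and $\sum1/a_j(S)$ diverges.

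\smallskip
\noindent{\em Proof of (iii).}
Interpolate the functions (\ref{saddle}) linearly in $j$ to obtain a function $U(y,s)$ on $\bR^2$, concave in $y$ and convex in $s$. The set-valued map $\cT=\partial_y(-U)\times\partial_sU$ is maximal monotone (\cite{Ro}, Corollary 37.5.2). For fixed $s$, its values trace out a staircase made of the segments
\[
[p_j,p_{j+1}]\times\{b_j\}\quad(y=j),\qquad\{p_j\}\times[b_{j-1},b_j]\quad(j-1\le y\le j).
\]
Let $\Lambda$ be the closure of the range of $\cT$. We use two standard facts about maximal monotone maps.

(a) $\Lambda$ is convex. For $Z_1\in\bR^2$ and $\epsilon>0$ there is a unique $z_\epsilon$ with $Z_1-\epsilon z_\epsilon\in\cT(z_\epsilon)$, and it is continuous in $\epsilon$. As $\epsilon\to0$, $Z_1-\epsilon z_\epsilon$ tends to the point of $\Lambda$ nearest to $Z_1$ (\cite{Br}, Chapter II, in particular Theorem 2.2, applied to $\cT^{-1}$).

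(b) The interior of $\Lambda$ lies in the range of $\cT$, and $\cT^{-1}$ is bounded on compact subsets of this interior (\cite{RW}, 12.38 and 12.41).

We claim that $\Lambda=\bR\times[0,\infty)$, and prove this by the length-area method. If it is false, $\Lambda$ has a boundary point $Z_0$ in the open upper half-plane. Choose $Z_1\ne Z_0$ on an outward normal at $Z_0$. By (a), $z_\epsilon$ is a path tending to infinity, along which the values $Z_1-\epsilon z_\epsilon$ tend to $Z_0$.

Put $P_j=\arctan p_j$ and $B_j=\arctan b_j$, and let
\[
e_j=(P_{j+1}-P_j)B_j'+P_j'(B_{j-1}-B_j).
\]
Both terms are nonnegative, by (\ref{flaschka}). We also have
\[
e_j=\big((P_{j+1}-P_j)B_j\big)'-P_{j+1}'B_j+P_j'B_{j-1}.
\]
Sum and integrate this over a rectangle. The first term contributes a bounded amount, as $P_j$ is bounded and monotone in $j$. The other terms telescope, and $\int P_{j+1}'B_j$ is bounded after integration by parts, as $B_j$ is bounded and monotone in $s$. Therefore $\sum_j\int_{\bR}e_j<\infty$.

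Let $\Sigma$ be a small closed square centred at $Z_0$, and put $\hat e_j=e_j+\sqrt{e_j}$. If the $j$-th horizontal segment meets $\Sigma$, then $k_j\min(k_j,1)\le Ce_j$, so $k_j\le C\hat e_j$. Similarly, if the $j$-th vertical segment meets $\Sigma$, then $|b_j-b_{j-1}|\le C\hat e_j$.

Consider the loop formed by the curves $(p_m,b_m)$ and $(p_{1-m},b_{-m})$ for $|s|\le\sigma$, together with the parts of the staircases which join them at $s=\pm\sigma$. By (\ref{flaschka}), its length inside $\Sigma$ is at most
\[
C\sum_{|j|\le m}\big(\hat e_j(\sigma)+\hat e_j(-\sigma)\big)+C\int_{-\sigma}^\sigma(\hat e_m+\hat e_{1-m}+\hat e_{-m}).
\]
Average this over $n<m\le2n$ and $n<\sigma<2n$. By the Cauchy--Schwarz inequality the result is $O(\sqrt{E_n}+E_n)$, where $E_n$ is the integral of $e$ over $\max(|j|,|s|)\ge n$. So we can choose loops, with $m,\sigma\to\infty$, whose lengths inside $\Sigma$ tend to zero.

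When the path $z_\epsilon$ first leaves the rectangle $|y|<m$, $|s|<\sigma$, the value $Z_1-\epsilon z_\epsilon$ is a limit of values of $\cT$ at interior points, so it lies on the loop. Thus the loops contain points tending to $Z_0$, and hence they shrink to $Z_0$. Since $p_{1-m}\le p_j\le p_m$ for $|j|<m$, all $p_j$ are equal to one constant. This contradicts (i), and proves the claim.

The first part of (iii) now follows from (b). Also by (b), given $R,\beta>0$, each point of $[-R,R]\times\{\beta\}$ lies on a staircase with $|s|<S$, for some fixed $S$. By monotonicity of $\cT$, a point $(\eta,b)$ of the staircase at $s$ with $|\eta|\le R$ satisfies
\begin{equation}\label{sweep}
b\ge\beta\ \text{ if }s\ge S,\qquad b\le\beta\ \text{ if }s\le-S.
\end{equation}
This gives the second part.

\smallskip
\noindent{\em Proof of (iv).}
The function $F_s(\eta)=\sup_j(U_j(s)+j\eta)$ is convex in $\eta$ and nondecreasing in $s$. The supremum is attained at $j$ exactly when $p_j\le\eta\le p_{j+1}$, and then $j$ is a slope of $F_s$ at $\eta$. By the claim and (b), each $\eta$ has $F_s(\eta)<\infty$ for all sufficiently negative $s$.

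Choose $s_0$ so negative that $C_0=\max_{[-2,2]}|F_{s_0}|$ is finite, and that for $s\le s_0$ the staircase has height at most $\frac12$ over $[-1,1]$. This is possible by (\ref{sweep}). Put
\[
\Theta(s)=\int_{-1}^1(F_{s_0}-F_s)\,d\eta.
\]
For $s\le\sigma\le s_0$, the function $C_0-F_\sigma$ is nonnegative and concave on $[-2,2]$, and its integral over $[-1,1]$ is at most $4C_0+\Theta(s)$. Its values and its slopes on $[-1,1]$ are therefore bounded by the same number. So only indices with $|j|\le4C_0+\Theta(s)$ contribute to the sum
\[
\Theta(s)=\sum_j\int_s^{s_0}b_j\cdot\mathrm{length}\big([p_j,p_{j+1}]\cap[-1,1]\big)\,d\sigma.
\]
Each integrand is at most $b_jk_j=\frac12b_j'$, and vanishes where $b_j>\frac12$. Each term is thus at most $\frac14$, and we obtain $\Theta\le\frac14(8C_0+2\Theta+1)$. Hence $\Theta$ is bounded.

It follows that $F=\lim_{s\to-\infty}F_s$ is a finite convex function on $\bR$. The slopes of $F_s$ converge to that of $F$ wherever $F$ is differentiable, so $F$ has integer slopes and $p_j(s)\to\mu_j=\inf\{\eta\mid F'(\eta)\ge j\}$. As $F'$ is locally bounded, $\mu_j\to\pm\infty$ as $j\to\pm\infty$. \qed

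\end{document}
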